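\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title[The Chebotarev invariant]
{Orbit counting and the Chebotarev invariant of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chebotarev invariant $C(G)$ is the expected number of random elements
needed to generate a finite group $G$ invariably. We give a short proof of the
bound $C(G)=O(|G|^{1/2}(\log|G|)^{1/2})$ of Kantor, Lubotzky and Shalev, in the
sharp form $C(G)\le(1+o(1))|G|^{1/2}$. Earlier proofs depend on the
classification of the finite simple groups; this one uses only Lagrange's
Theorem and orbit counting. The main step shows that a transitive permutation
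group with very few derangements is regular or Frobenius.
\end{abstract}

\maketitle

\section{Introduction}

Factoring an integer polynomial modulo various primes gives information about
elements of its Galois group, but only up to conjugacy. Dixon \cite{Di} and
Kowalski and Zywina \cite{KZ} studied how many such elements are needed in order
to recognize the group. We recall the resulting notions. Throughout, $G$ is a
nontrivial finite group, random elements are uniform and independent, and
logarithms are to base $2$.

\medskip
\noindent{\bf Definition.}
\begin{itemize}
\item[(a)] Elements $g_1,\dots,g_k$ of $G$ \emph{invariably generate} $G$ if
$\langle g_1^{x_1},\dots,g_k^{x_k}\rangle=G$ for all $x_1,\dots,x_k\in G$.
\item[(b)] $P_I(G,k)$ is the probability that $k$ random elements do so.
\item[(c)] Draw random elements of $G$ until those drawn invariably generate
$G$. The expected number of draws is the \emph{Chebotarev invariant} $C(G)$.
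\end{itemize}
\medskip

Kantor, Lubotzky and Shalev \cite[Theorem~1.2]{KLS} proved that
\begin{equation}\label{KLS bound}
C(G)\le c\,|G|^{1/2}(\log|G|)^{1/2}
\end{equation}
for an absolute constant $c$. Lucchini \cite{Lu} removed the logarithm, as had
been conjectured in \cite{KZ}, and Lucchini and Tracey \cite{LT1} went on to
show that $C(G)\le(1+\epsilon)|G|^{1/2}+c_\epsilon$ for each $\epsilon>0$.
All three proofs rely on the classification of the finite simple groups. They
use it through a bound on the number of maximal subgroups \cite{LPS}, and through
estimates for derangements (elements without fixed points) in non-affine
primitive groups \cite{FG}. The two later proofs also need crowns and bounds on
first cohomology groups.

We will obtain all three bounds by an elementary count.

\begin{theorem}\label{main}
Every nontrivial finite group $G$ satisfies
$$C(G)\le |G|^{1/2}+5\,|G|^{2/5}(\log|G|)^2.$$
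\end{theorem}

The leading term cannot be lowered, since ${\rm AGL}(1,q)$ has order $q(q-1)$
and Chebotarev invariant at least $q$ (cf.\ \cite[Proposition~4.1]{KZ}).
Theorem~\ref{precise} is a more precise statement, which determines $C(G)$ for
every $G$ to within the error term above.

Call a transitive permutation group \emph{Frobenius} if no nontrivial element
fixes two points; note that this convention includes regular groups. The
following result takes the place of the classification.

\begin{theorem}\label{few}
Let $G$ be a finite transitive permutation group of degree at least $2$. If the
proportion of derangements in $G$ is less than $(2|G|)^{-2/5}$, then $G$ is
Frobenius.
\end{theorem}

Results of this kind, in terms of the degree, were proved using the
classification by Guralnick and Wan \cite{GW} and by Garzoni \cite{Ga}.
Garzoni's bound is stronger than ours in large degree (see
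Section~\ref{derangements}). For our purpose any exponent smaller than $1/2$
would do. The gap between $2/5$ and $1/2$ absorbs every power of $\log|G|$, and
so the trivial bound on the number of subgroups can be used instead of
\cite{LPS}.

As in \cite{KLS}, we divide the maximal subgroups into families and estimate
their contributions separately. Here there are two families. One is handled by
a union bound. The other consists of subgroups giving Frobenius actions, and it
contributes no more than a single one of its members.

Section~\ref{preliminaries} contains standard counting facts, with proofs.
Theorems~\ref{main} and~\ref{few} are proved in Sections~\ref{main proof}
and~\ref{derangements}, respectively. The other main theorem of \cite{KLS},
that $G$ has an invariable generating set of size at most $\log|G|$, is not
reproved here; nothing from that paper is assumed.

\section{Preliminary counts}\label{preliminaries}

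For a maximal subgroup $M$ of $G$, write
$$\widetilde M=\bigcup_{x\in G}M^x,\qquad M_G=\bigcap_{x\in G}M^x,\qquad
\delta(M)=1-\frac{|\widetilde M|}{|G|}.$$
Then $G/M_G$ is a transitive permutation group on the cosets of $M$, and
$\delta(M)$ is its proportion of derangements.

Elements $g_1,\dots,g_k$ fail to generate $G$ invariably exactly when suitable
conjugates of them lie in a common maximal subgroup, that is, when
$g_1,\dots,g_k\in\widetilde M$ for some $M$ (cf.\ \cite[Lemma~2.1]{KLS}). Also,
$1-P_I(G,k)$ is the probability that more than $k$ draws are needed, so that
\begin{equation}\label{expectation}
C(G)=\sum_{k\ge0}\bigl(1-P_I(G,k)\bigr).
\end{equation}

\begin{lemma}\label{subgroups}
$G$ has at most $2^{(\log|G|)^2}$ subgroups.
\end{lemma}

\begin{proof}
Adjoining a new element to a subgroup at least doubles its order. Hence each
subgroup is generated by a list of $\lfloor\log|G|\rfloor$ elements, with
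repetitions allowed. There are at most $|G|^{\log|G|}$ such lists.
\end{proof}

For the rest of this section, $G$ is a transitive permutation group on a set
$\Omega$ of size $n\ge2$, having $\delta|G|$ derangements. Let $\fix(g)$ be the
number of points fixed by $g$. By the Orbit-Counting Lemma, the integers
$\fix(g)-1$, $g\in G$, have sum $0$. The negative ones come from the
derangements and have sum $-\delta|G|$, so the positive ones have sum
$\delta|G|$. Thus
\begin{equation}\label{excess}
\sum_{g\in X}\bigl(\fix(g)-1\bigr)\le\delta|G|\qquad\text{for every }X\subseteq G,
\end{equation}
with equality when $X$ is the set of elements fixing at least two points. We
apply this to three choices of $X$.

\begin{lemma}\label{three}
\begin{itemize}
\item[\rm(a)] $|L|\le\delta|G|$ for each intransitive subgroup $L$.
\item[\rm(b)] $\fix(h)-1\le\delta|C_G(h)|$ for each $h\in G$.
\item[\rm(c)] $|G_{\alpha\beta}|\le2\delta|G|/n$ for distinct points
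$\alpha,\beta$, where $G_{\alpha\beta}=G_\alpha\cap G_\beta$.
\end{itemize}
In particular,
\begin{equation}\label{basic}
\delta\ge 1/n\qquad\text{and}\qquad \delta^2|G|\ge1/2.
\end{equation}
\end{lemma}

\begin{proof}
(a) Take $X=L$. If $L$ has $t\ge2$ orbits, then the sum in \eqref{excess} is
$(t-1)|L|$.

(b) Take $X=h^G$. The sum is $(\fix(h)-1)|G|/|C_G(h)|$.

(c) Let $X$ be the set of elements fixing at least two points. For each
$\omega\in\Omega$, the set $X\cap G_\omega$ contains a conjugate of
$G_{\alpha\beta}$. Therefore
$$n|G_{\alpha\beta}|\le\sum_{\omega\in\Omega}|X\cap G_\omega|
=\sum_{g\in X}\fix(g)\le2\sum_{g\in X}\bigl(\fix(g)-1\bigr)=2\delta|G|.$$

Finally, (a) with $L=G_\alpha$ gives $\delta\ge1/n$, while (b) with $h=1$ gives
$\delta|G|\ge n-1$. Multiplying these, $\delta^2|G|\ge1-1/n\ge1/2$.
\end{proof}

The inequality $\delta|G|\ge n-1$ is Jordan's \cite{Jo}, and $\delta\ge1/n$ is
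due to Cameron and Cohen \cite{CC} (see also \cite{Bo}). Part (c) is a slightly
weakened form of a theorem of Barbieri and Spiga \cite{BS}, who use essentially
the same count.

\begin{lemma}\label{Frobenius}
Suppose that $G$ is Frobenius, with point stabilizers of order $m$. Then $G$ has
exactly $n-1$ derangements, $m\le1/\delta\le m+1$, and $m<|G|^{1/2}$.
\end{lemma}

\begin{proof}
The case of equality in \eqref{excess} has $X=\{1\}$, so $\delta|G|=n-1$. A point
stabilizer acts semiregularly on the remaining points, so $m\le n-1$. Hence
$m^2<mn=|G|$, and $1/\delta=m+m/(n-1)$ lies between $m$ and $m+1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{main proof}

Let $m(G)$ be the largest value of $|M:M_G|$, taken over the maximal subgroups
$M$ for which $G/M_G$ is Frobenius on the cosets of $M$. If there is no such
$M$, put $m(G)=0$. Since $m(G)<|G|^{1/2}$ by Lemma~\ref{Frobenius}, the next
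result contains Theorem~\ref{main}.

\begin{theorem}\label{precise}
$m(G)\le C(G)\le m(G)+5\,|G|^{2/5}(\log|G|)^2$.
\end{theorem}

\begin{proof}
For any maximal subgroup $M$ we have $1-P_I(G,k)\ge(1-\delta(M))^k$, and hence
$C(G)\ge1/\delta(M)$ by \eqref{expectation}. The lower bound now follows from
Lemma~\ref{Frobenius}.

For the upper bound we use Theorem~\ref{few}, whose proof in
Section~\ref{derangements} needs only Lemma~\ref{three}. Put
$$\ell=\log|G|\qquad\text{and}\qquad\eta=(2|G|)^{-2/5}.$$
Let $\M_1$ be the family of maximal subgroups $M$ with $\delta(M)\ge\eta$, and
$\M_2$ the family of those with $\delta(M)<\eta$. Let $P_i(k)$ be the probability
that there is some $M\in\M_i$ for which $\widetilde M$ contains all of $k$ random
elements. By \eqref{expectation},
$$C(G)\le\sum_{k\ge0}P_1(k)+\sum_{k\ge0}P_2(k).$$

\para{The family $\M_1$.}
By Lemma~\ref{subgroups},
$P_1(k)\le2^{\ell^2}(1-\eta)^k\le e^{\ell^2-\eta k}$. Consequently,
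\begin{equation}\label{first}
\sum_{k\ge0}P_1(k)\le1+\int_0^\infty\min\{1,e^{\ell^2-\eta t}\}\,dt
=1+\frac{\ell^2+1}{\eta}.
\end{equation}

\para{The family $\M_2$.}
We will show that
\begin{equation}\label{second}
\sum_{k\ge0}P_2(k)\le m(G)+1.
\end{equation}
We may assume that $\M_2$ is not empty. By Theorem~\ref{few}, $G/M_G$ is
Frobenius for each $M\in\M_2$, because $\delta(M)<\eta\le(2|G/M_G|)^{-2/5}$.

First, \emph{all members of $\M_2$ have the same core.} Otherwise there are
$M,K\in\M_2$ with $M_G\not\le K_G$. Then $M_G\not\le K$, so $M_GK=G$ by
maximality, and $|M_G|\ge|G:K|$. Applying \eqref{basic} to the permutation groups
$G/M_G$ and $G/K_G$, we reach the contradiction
$$|G|\ge|G/M_G|\,|G:K|\ge\frac1{2\delta(M)^2}\cdot\frac1{\delta(K)}
>\frac1{2\eta^3}=\frac{(2|G|)^{6/5}}2>|G|.$$
(A similar comparison of orders is used in \cite[Section~4]{KLS} to limit the
number of large chief factors.) Let $N$ be the common core.

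Next, choose $K\in\M_2$ of least index. We claim that \emph{$\widetilde
M\subseteq\widetilde K$ for all $M\in\M_2$.} If not, some $g\in G/N$ fixes a coset
of $M$ but no coset of $K$. As $g\ne1$, it fixes exactly one coset of $M$. Every
coset of $M$ is fixed by some conjugate of $g$, so $g$ has at least
$|G:M|\ge|G:K|$ conjugates in $G/N$. All of these are derangements on the cosets
of $K$. But by Lemma~\ref{Frobenius} there are only $|G:K|-1$ such derangements
in $G/N$. This proves the claim.

It follows that $P_2(k)=(1-\delta(K))^k$. The sum in \eqref{second} is therefore
$1/\delta(K)$, which is at most $m(G)+1$ by Lemma~\ref{Frobenius}.

\para{Adding the contributions.}
By \eqref{first} and \eqref{second},
$$C(G)\le m(G)+2+(\ell^2+1)(2|G|)^{2/5}.$$
Since $\ell\ge1$ and $2^{7/5}<3$, the last two terms are at most
$2|G|^{2/5}\ell^2$ and $3|G|^{2/5}\ell^2$, respectively.
\end{proof}

\begin{corollary}\label{consequences}
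There is an absolute constant $c$ such that, for all $G$ and all $k\ge1$,
$$C(G)\le c\,|G|^{1/2}\qquad\text{and}\qquad P_I(G,k)\ge1-c\,|G|^{1/2}/k.$$
\end{corollary}

\begin{proof}
The first inequality follows from Theorem~\ref{main}, since $(\log x)^2/x^{1/10}$
is bounded for $x\ge2$. The second then follows from Markov's inequality.
\end{proof}

The first inequality implies \eqref{KLS bound}. The second implies the
probabilistic versions \cite[Theorem~4.1]{KLS} and \cite[Theorem~2]{Lu}: for each
$\epsilon>0$ we have $P_I(G,k)\ge1-\epsilon$ whenever
$k\ge(c/\epsilon)|G|^{1/2}$.

\para{Remark.}
By Theorem~\ref{precise}, $C(G)$ can exceed $5|G|^{2/5}(\log|G|)^2$ only because
of a primitive Frobenius quotient of $G$. This should be compared with
\cite{LT2}, where it is shown that a group whose Chebotarev invariant has the
order of magnitude of $|G|^{1/2}$ has a large section
$\mathbb F_q\rtimes H$ with $H\le\mathbb F_q^\times$.

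\section{Groups with few derangements}\label{derangements}

It remains to prove Theorem~\ref{few}. The idea is to let the centralizer of an
element act on pairs of its fixed points.

\begin{proof}[Proof of Theorem~\ref{few}]
Let $n$ be the degree and $\delta$ the proportion of derangements. Suppose that
some $h\ne1$ fixes two distinct points $\alpha$ and $\beta$. Put $f=\fix(h)$ and
$L=C_G(h)$.

The fixed points of $h$ form a nonempty proper $L$-invariant subset, so $L$ is
intransitive. By Lemma~\ref{three}(a) and (b),
$$f-1\le\delta|L|\le\delta^2|G|,\qquad\text{so that}\qquad
f\le2(f-1)\le2\delta^2|G|.$$
By Lemma~\ref{three}(c) and the inequality $1/n\le\delta$, also
$|G_{\alpha\beta}|\le2\delta^2|G|$.

The $L$-orbit of $(\alpha,\beta)$ consists of ordered pairs of distinct fixed
points of $h$, so it has length at most $f(f-1)$. The stabilizer of
$(\alpha,\beta)$ in $L$ lies in $G_{\alpha\beta}$. Hence
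$$|L|\le f\,(f-1)\,|G_{\alpha\beta}|
\le2\delta^2|G|\cdot\delta|L|\cdot2\delta^2|G|.$$
Cancelling $|L|$ gives $4\delta^5|G|^2\ge1$. Thus $\delta\ge(2|G|)^{-2/5}$,
contrary to the hypothesis.
\end{proof}

\para{Remark.}
The exponent $2/5$ is not optimal. Using the classification, Garzoni
\cite[Theorem~1.1]{Ga} shows that $\delta>1/(2n^{1/2})$ for every transitive
group of sufficiently large degree $n$ that is not primitive and Frobenius.
Together with $\delta|G|\ge n-1$, this gives $\delta\ge\frac12|G|^{-1/3}$ for
those groups. It would be interesting to reach the exponent $1/3$ by counting
alone.

\begin{thebibliography}{KLS}

\bibitem[BS]{BS} M. Barbieri and P. Spiga, On the proportion of derangements and
on suborbits in finite transitive groups, arXiv:2402.05089.

\bibitem[Bo]{Bo} N. Boston et al., The proportion of fixed-point-free elements of
a transitive permutation group, Comm. Algebra 21 (1993), 3259--3275.

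\bibitem[CC]{CC} P. J. Cameron and A. M. Cohen, On the number of fixed point free
elements in a permutation group, Discrete Math. 106/107 (1992), 135--138.

\bibitem[Di]{Di} J. D. Dixon, Random sets which invariably generate the symmetric
group, Discrete Math. 105 (1992), 25--39.

\bibitem[FG]{FG} J. Fulman and R. M. Guralnick, Derangements in simple and
primitive groups, in: Groups, combinatorics and geometry (Durham, 2001), World
Scientific, 2003, 99--121.

\bibitem[Ga]{Ga} D. Garzoni, Derangements in non-Frobenius groups,
arXiv:2409.03305.

\bibitem[GW]{GW} R. M. Guralnick and D. Wan, Bounds for fixed point free elements
in a transitive group and applications to curves over finite fields, Israel J.
Math. 101 (1997), 255--287.

\bibitem[Jo]{Jo} C. Jordan, Recherches sur les substitutions, J. Math. Pures
Appl. (2) 17 (1872), 351--367.

\bibitem[KLS]{KLS} W. M. Kantor, A. Lubotzky and A. Shalev, Invariable generation
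and the Chebotarev invariant of a finite group, J. Algebra 348 (2011), 302--314;
arXiv:1010.5722.

\bibitem[KZ]{KZ} E. Kowalski and D. Zywina, The Chebotarev invariant of a finite
group, Exp. Math. 21 (2012), 38--56; arXiv:1008.4909.

\bibitem[LPS]{LPS} M. W. Liebeck, L. Pyber and A. Shalev, On a conjecture of
G.~E.~Wall, J. Algebra 317 (2007), 184--197.

\bibitem[Lu]{Lu} A. Lucchini, The Chebotarev invariant of a finite group: a
conjecture of Kowalski and Zywina, Proc. Amer. Math. Soc. 146 (2018), 4549--4562;
arXiv:1509.05859.

\bibitem[LT1]{LT1} A. Lucchini and G. Tracey, An upper bound on the Chebotarev
invariant of a finite group, Israel J. Math. 219 (2017), 449--467;
arXiv:2001.06484.

\bibitem[LT2]{LT2} A. Lucchini and G. Tracey, Finite groups with large Chebotarev
invariant, arXiv:1811.10937.

\end{thebibliography}

\end{document}
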